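\documentclass[twocolumn,showpacs,amsmath,amssymb,prb]{revtex4}

\begin{document}

\title{Limits on the anomalous Hall effect from cobalt clusters in TiO$_{2-\delta}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest anomalous Hall resistivity that separated ferromagnetic clusters can pass on to a nonmagnetic diffusive film. For well separated spheres of volume fraction $f$ it is close to $9f$ times the anomalous Hall resistivity of the metal, for any host conductivity, cluster arrangement and contact resistance. The exact ceiling is optimal, and a lower bound shows that clusters with good contacts come close to it. We also derive an optimal bound for an arbitrary Hall mechanism confined to the clusters, a bound on the signal from spin injection, and an exact expression for the stray-field signal. A spread of contact resistances reproduces the law $\sigma_{xy}\propto\sigma_{xx}^{1.6}$ in a nonmagnetic host. This exponent therefore cannot exclude clusters in Co:TiO$_{2-\delta}$, whereas the size of the signal gives a quantitative test.
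\end{abstract}

\pacs{75.50.Pp, 73.50.Jt, 72.80.Tm}
\maketitle

A semiconductor whose carriers stay spin polarized at room temperature would be a natural source of spin current for electronic devices. Oxides doped with a few percent of a magnetic element are candidates, and Co:TiO$_{2-\delta}$ is the best known of them.\cite{Matsumoto} The dopant can precipitate, however, so a magnetization loop does not show that the carriers are polarized. The anomalous Hall effect (AHE) is widely used to supply this evidence.

Higgins \emph{et al.}\cite{Higgins} observed an AHE in reduced rutile Ti$_{0.98}$Co$_{0.02}$O$_{2-\delta}$. They left its origin open because no theory excluded clusters. Shinde \emph{et al.}\cite{Shinde} then identified cobalt particles in these films and argued qualitatively that isolated particles give a Hall voltage. The case for intrinsic ferromagnetism has since drawn on the scaling $\sigma_{xy}\propto\sigma_{xx}^{1.6}$,\cite{Toyosaki,Fukumura} which is expected for a dirty uniform ferromagnet,\cite{Onoda} and on control of the AHE by a gate.\cite{Yamada}

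In the theory of composites, the Hall effect of an isolated sphere is classical,\cite{Cohen} and the Hall resistivity of a dense array of tunnel-coupled grains is known not to scale with its resistivity.\cite{Meier} The strongest general bounds we know of are those of Kern and Milton.\cite{KM1,KM2} They assume perfect contacts and admit every geometry, including continuous metal sheets, so the Hall resistivity they allow diverges as the host becomes insulating. Here we show that separation of the clusters gives a finite and optimal ceiling, whatever the contacts. We use the operator description of composites,\cite{Bergman78} security spheres,\cite{Keller} and the spectral gap found by Bruno for separated inclusions.\cite{Bruno} The new step is to combine them with a power balance in which the interior of the clusters is arbitrary.

We consider a film normal to $z$ with insulating faces. It is periodic in the plane, with a cell $\Omega$ of any size, and all integrals are divided by the cell volume. The clusters fill a region $D$ of volume fraction $f$. The host obeys Ohm's law with a uniform conductivity $\sigma_h$ and, until stated otherwise, has no Hall effect. We write the electric field as $\nabla u$, where $u-\mathbf e\cdot\mathbf x$ is periodic and $\mathbf e$ is the mean in-plane field. Complex fields denote pairs of real solutions. For the circular vector $\mathbf e_+=(\hat{\mathbf x}+i\hat{\mathbf y})/\sqrt2$, the conductivity tensor $\hat\sigma$ of the film gives
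\begin{equation}
\mathbf e_+^*\cdot\hat\sigma\,\mathbf e_+=\sigma+i\sigma_H ,
\end{equation}
where $\sigma=(\sigma_{xx}+\sigma_{yy})/2$ and $\sigma_H=(\sigma_{xy}-\sigma_{yx})/2$. The Hall resistivity is $\rho_H=\sigma_H/\det\hat\sigma$.

The host senses a cluster only through the potential and normal current on its surface. Let $\mathcal H$ be the space of gradients of functions harmonic in $D$, with zero normal derivative where $D$ meets a film face. Its inner product is $(A,B)=\int_D A^*\cdot B$, so that $\|\mathbf e\|^2=f|\mathbf e|^2$. Let $\tilde u$ be the host potential, continued harmonically into $D$, and let $F=\nabla\tilde u$ in $D$. Let $\sigma_hJ$ be the element of $\mathcal H$ that has the true normal current on the cluster surfaces. It exists because no net current enters a cluster. By Green's identity, $\sigma_h(F,J)$ is the complex power delivered to the clusters and their contacts. For now we assume only that the clusters are linear and passive:
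\begin{equation}\label{passive}
{\rm Re}\,(F,J)\ge0 .
\end{equation}

The geometry enters through one operator on $\mathcal H$. To form $\Gamma P$, extend $P$ by zero, project it orthogonally on the gradients of periodic functions, and restrict the result to $D$. This operator is self-adjoint, with $0\le\Gamma\le1$. The field equal to $\nabla u$ in the host and to $J$ in $D$ is divergence free and has no flux through the faces. It equals $\nabla\tilde u+\chi_D(J-F)$, where $\chi_D$ is the indicator of $D$. Its projection vanishes, which gives
\begin{equation}\label{field}
(1-\Gamma)F+\Gamma J=\mathbf e .
\end{equation}
The mean current is
\begin{equation}\label{mean}
\bar{\mathbf j}=\sigma_h(\mathbf e+\mathbf p),
\end{equation}
where $\mathbf p$ is the in-plane part of $\int_D(J-F)$. Inserting $\mathbf e=F+\Gamma(J-F)$ into $\mathbf e^*\cdot\mathbf p=(\mathbf e,J-F)$ shows that
\begin{equation}\label{im}
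{\rm Im}\,(\mathbf e^*\cdot\bar{\mathbf j})=\sigma_h\,{\rm Im}\,(F,J).
\end{equation}

We say that a geometry has gap $L>0$ if
\begin{equation}\label{gap}
L\le\Gamma\le1-\tfrac32L .
\end{equation}
Our main example consists of spheres of arbitrary radii $a$, each inside a concentric shell of host with outer radius $at^{-1/3}$, where $t<1$. The shells lie in the film and do not overlap. Hemispheres resting on a face, with half shells, are also allowed. Every such arrangement has gap
\begin{equation}\label{L}
L=(1-t)/3 .
\end{equation}

To prove this, set $N=\Gamma^{-1}-1$. Since $\Gamma$ is the restriction of a projection, $(G,\Gamma^{-1}G)$ is the minimum of $\int_\Omega|\nabla v|^2$ over periodic $v$ with $\nabla v=G$ in $D$. Hence
\begin{equation}\label{N}
(G,NG)=\min_v\int_{\rm host}|\nabla v|^2 .
\end{equation}
In each sphere, expand the potential of $G$ in harmonics $r^lY_{lm}$ with $l\ge1$, and put $t_l=t^{(2l+1)/3}\le t$. A trial function that vanishes outside the shells has the radial part
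\begin{equation}\label{dir}
(a^{2l+1}r^{-l-1}-t_lr^l)/(1-t_l)
\end{equation}
in each shell. Its ratio of shell energy to core energy is $(l+1+lt_l)/[l(1-t_l)]$, which bounds $N$ from above. For a lower bound, keep only the shell energy and minimize it with a free outer boundary. The radial part is then proportional to $la^{2l+1}r^{-l-1}+(l+1)t_lr^l$, and the ratio is $(l+1)(1-t_l)/[l+(l+1)t_l]$. Inverting $1+N$ gives $\Gamma^-\le\Gamma\le\Gamma^+$, where $\Gamma^\pm$ are diagonal with entries
\begin{equation}\label{bracket}
\Gamma^-_l=\frac{l(1-t_l)}{2l+1},\qquad \Gamma^+_l=\Gamma^-_l+t_l .
\end{equation}
Since $\Gamma_l^-\ge(1-t)/3$ and $1-\Gamma_l^+\ge(1-t)/2$, Eq.~(\ref{L}) follows.

Other shapes change only the value of $L$. Suppose, for example, that each sphere and its shell are stretched into ellipsoids of aspect ratio at most $k$. The energy ratios change by at most a factor $k^2$, and Eq.~(\ref{gap}) holds with $1/L=1+k^2(2+t)/(1-t)$.

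All of our bounds come from squaring Eq.~(\ref{field}) with the weight $[\Gamma(1-\Gamma)]^{-1}$:
\begin{eqnarray}
W&\equiv&(\mathbf e,[\Gamma(1-\Gamma)]^{-1}\mathbf e)\nonumber\\
&=&(F,NF)+(J,N^{-1}J)+2\,{\rm Re}\,(F,J).\label{master}
\end{eqnarray}
Each term on the right is nonnegative, and $W$ depends only on the geometry. Equation~(\ref{gap}) gives
\begin{equation}\label{W}
W\le\frac{\|\mathbf e\|^2}{L(1-L)},\qquad
\frac{3L}{2(1-L)}\le N\le\frac{1-L}{L},
\end{equation}
and therefore
\begin{equation}\label{J}
\|J\|\le\|\mathbf e\|/L,\qquad \|F\|\le\|\mathbf e\|/L .
\end{equation}
Thus the host limits the current through the clusters, however well they conduct. Equation~(\ref{J}) holds for any right side of Eq.~(\ref{field}) in $\mathcal H$. By linearity, a trial pair $(F_0,J_0)$ that obeys the cluster's own transport law is in error by at most $1/L$ times its residual in Eq.~(\ref{field}).

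A Hall measurement fixes the current rather than the field. For $5f\le L$ the corresponding inequality is
\begin{equation}\label{Jcurrent}
\sigma_h^2\|J\|^2\le\frac{f\,|\bar{\mathbf j}|^2}{(L+f)^2}.
\end{equation}
To derive it, put $\eta=2f/(L+f)\le1/3$ and $c=1-\eta$. Define $\xi=\Gamma/L\ge1$ and $\zeta=(1-\Gamma)/L\ge3/2$, and let $\kappa=2c(1/L-1)+\eta(1/L-2)$, which is positive because $L\le2/5$. Using $\mathbf e/L=\xi J+\zeta F$ and $\xi+\zeta=1/L$, we find
\begin{eqnarray}
&&\frac{c\|\mathbf e\|^2}{L^2}+\frac{\eta}{L}{\rm Re}\,(\mathbf e,J-F)-\|J\|^2-\kappa\,{\rm Re}\,(F,J)\nonumber\\
&&\quad=(J,(\xi-1)(c\xi+1)J)+(F,\zeta(c\zeta-\eta)F)\nonumber\\
&&\qquad+\,2\,{\rm Re}\,(F,(\xi-1)(c\zeta-1)J).
\end{eqnarray}
At each point of the spectrum of $\Gamma$ we have $c\zeta\ge1$. Both diagonal coefficients are then nonnegative, and their product is at least $(\xi-1)^2c\zeta(c\zeta-\eta)\ge(\xi-1)^2(c\zeta-1)^2$. The right side is therefore nonnegative. With Eq.~(\ref{passive}),
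\begin{eqnarray}
\|J\|^2&\le&\frac{cf|\mathbf e|^2}{L^2}+\frac{\eta}{L}{\rm Re}\,(\mathbf e^*\cdot\mathbf p)\nonumber\\
&=&\frac{f\left(|\mathbf e+\mathbf p|^2-|\mathbf p-f\mathbf e/L|^2\right)}{(L+f)^2},
\end{eqnarray}
which proves Eq.~(\ref{Jcurrent}).

We now take the clusters to be ferromagnetic metal, with
\begin{equation}\label{ohm}
\mathbf E=\rho_c\,\mathbf j+\mathbf h\times\mathbf j,\qquad|\mathbf h|\le\rho_A .
\end{equation}
Here $\rho_A$ is the saturated anomalous Hall resistivity of the metal, and $\mathbf h(\mathbf x)$ follows any magnetization pattern. The resistivity $\rho_c$ is uniform within each cluster. The surfaces carry an arbitrary specific contact resistance $\gamma(\mathbf x)\ge0$, which may depend on doping, temperature or gate voltage. The terms in $\rho_c$ and $\gamma$ make real contributions to the complex power, so Eq.~(\ref{im}) becomes
\begin{equation}\label{hall}
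{\rm Im}\,(\mathbf e^*\cdot\bar{\mathbf j})={\rm Im}\int_D\mathbf h\cdot(\mathbf j^*\times\mathbf j).
\end{equation}
The left side is $\sigma_H$ when $\mathbf e=\mathbf e_+$, and it is $\rho_H$ when $\bar{\mathbf j}=\mathbf e_+$.

The Hall angle of cobalt is of order $10^{-2}$, so we work to first order in $\mathbf h$ and evaluate $\mathbf j$ at $\mathbf h=0$. Equation~(\ref{hall}) is then Bergman's formula.\cite{Bergman83} At $\mathbf h=0$ the current in a cluster is a harmonic gradient, so $\mathbf j=\sigma_hJ$. Since $|\mathbf j^*\times\mathbf j|\le|\mathbf j|^2$, Eq.~(\ref{Jcurrent}) gives our main result. For every geometry with gap $L\ge5f$,
\begin{equation}\label{ceiling}
|\rho_H|\le\rho_{\max}\equiv\frac{f\rho_A}{(L+f)^2}.
\end{equation}
For spheres,
\begin{equation}\label{spheres}
\rho_{\max}=\frac{9f\rho_A}{(1-t+3f)^2}.
\end{equation}
The ceiling contains none of $\sigma_h$, $\rho_c$ and $\gamma$. It increases with $f$, so the total cobalt content may be used when the clustered fraction is unknown. With no restriction on $f$, Eq.~(\ref{J}) gives $|\sigma_H|\le f\rho_A\sigma_h^2/L^2$.

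Equation~(\ref{spheres}) cannot be lowered. Take a layer parallel to the film that occupies a fraction $f/t$ of its thickness. Fill it with shelled spheres of many sizes, as in the Hashin--Shtrikman assemblage,\cite{HS} leaving a volume fraction $\nu$ unfilled. Let $v=L\,\mathbf e\cdot\mathbf x$ in each core, with $\mathbf x$ measured from its center, and continue $v$ by the $l=1$ function of Eq.~(\ref{dir}). The field $\chi_D\mathbf e-\nabla v$ is divergence free in each shelled sphere and has normal component $t\,\mathbf e\cdot\mathbf n$ on the outer surface. Adding $t\mathbf e$ on the unfilled part makes it divergence free everywhere. Hence
\begin{equation}\label{layer}
\|\Gamma\mathbf e-L\mathbf e\|\le t\sqrt\nu\,|\mathbf e| ,
\end{equation}
which vanishes as the layer is filled.

A uniform current in a sphere with uniform $\gamma$ obeys $F=\sigma_hZJ$, where $Z=\rho_c+\gamma/a$. If $Z$ is the same for all spheres, the solution in the filled layer is therefore
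\begin{equation}\label{J0}
J_0=\frac{\mathbf e}{L(1+yZ)},\qquad y=\frac{1-L}{L}\,\sigma_h .
\end{equation}
For $yZ\to0$ we have $\bar{\mathbf j}=\sigma_h(1+f/L)\mathbf e$, and $\mathbf h=\rho_A\hat{\mathbf z}$ gives $\rho_H\to\rho_{\max}$.

Well separated spheres with good contacts come close to the ceiling in every arrangement. Suppose that $\mathbf h=\rho_A\hat{\mathbf z}$, that all spheres have the same $Z\le1/\sigma_h$, and that $\epsilon\equiv t/L\le1/2$. Then
\begin{equation}\label{floor}
\rho_H\ge\left(\frac{1-\epsilon}{1+yZ}\right)^2\rho_{\max}.
\end{equation}
For the proof, set $\mathbf e=\mathbf e_+$ and use Eq.~(\ref{J0}) as a trial solution. Its residual is $(\Gamma-\Gamma^-)(J_0-F_0)$. By Eq.~(\ref{bracket}) this has norm at most $t\|J_0\|$, so $\|J-J_0\|\le\epsilon\|J_0\|$. Write $J=(1+q)J_0+J_\perp$ with $J_\perp$ orthogonal to $J_0$. The Hermitian form ${\rm Im}\int_D\hat{\mathbf z}\cdot(J^*\times J)$ has norm one, and $J_0$ is an eigenvector with eigenvalue one. Its value is therefore at least
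\begin{equation}
\left[(1-|q|)^2-(\epsilon^2-|q|^2)\right]\|J_0\|^2\ge(1-\epsilon)^2\|J_0\|^2 ,
\end{equation}
because $|q|\le\epsilon\le1/2$. Finally, the zero-field conductivity is at most that for perfectly conducting clusters, which is at most $\sigma_h(1+f/L)$. Dividing $\sigma_H$ by $\det\hat\sigma$ gives Eq.~(\ref{floor}). Such clusters must produce an AHE, and it has the sign of that of the metal.

Equation~(\ref{ohm}) omits skew scattering at the contacts\cite{Vedyayev} and any magnetized skin of host. To cover these, include the skin in $D$ and assume only that the phase $\phi$ of $(F,J)$ satisfies $|\phi|\le\vartheta$. This holds if no local Hall angle in $D$ exceeds $\vartheta$, and passivity alone gives $\vartheta=\pi/2$. Then, to all orders in the Hall angle,
\begin{equation}\label{any}
|\sigma_H|\le\frac{\sigma_\infty-\sigma_0}{2}\tan\frac\vartheta2
\le\frac{f\sigma_h\tan(\vartheta/2)}{2L(1-L)},
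\end{equation}
where $\sigma_\infty$ and $\sigma_0$ are the values of $\sigma$ for perfectly conducting and for insulating clusters.

Indeed, the Cauchy--Schwarz inequality in Eq.~(\ref{master}) gives $W\ge2|(F,J)|(1+\cos\phi)$. Hence $|{\rm Im}\,(F,J)|\le\frac12W\tan(\vartheta/2)$. Setting $F=0$ or $J=0$ in Eqs.~(\ref{field}) and (\ref{mean}) shows that $\sigma_hW=\sigma_\infty-\sigma_0$, and Eqs.~(\ref{im}) and (\ref{W}) complete the proof. Both inequalities become equalities in the filled layer when the spheres have $\sigma_{xx}+i\sigma_{xy}=ye^{i\vartheta}$. For dilute spheres and small angles, the Hall angle of the film is thus at most $9f\vartheta/8$.

Clusters can also inject spin into the host, where the inverse spin Hall effect converts it into a voltage. We describe this in the two-current model with magnetization along $z$. The two spin bands have potentials $u\pm w$, conductivities $\sigma_h/2$ and Hall angles $\pm\theta_S$. To first order in $\theta_S$, for any spin diffusion length and any spin-selective contacts, this contribution obeys
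\begin{equation}\label{spin}
|\sigma_H^{\rm spin}|\le\frac{\sqrt2\,f}{3L^2}\,|\theta_S|\,\sigma_h .
\end{equation}
To see this, apply the first-order formula to both bands:
\begin{equation}
\sigma_H^{\rm spin}=2\theta_S\sigma_h\,{\rm Im}\int_{\rm host}\hat{\mathbf z}\cdot(\nabla u^*\times\nabla w).
\end{equation}
Continue $w$ harmonically into $D$, with gradient $G$. The integral over all of $\Omega$ vanishes because $w$ is periodic, so the host integral is at most $\|F\|\|G\|$ in modulus. The clusters are passive, so the power lost by the spin current must first have been delivered to them. With Eq.~(\ref{N}), this gives ${\rm Re}\,(F,J)\ge\int_{\rm host}|\nabla w|^2\ge(G,NG)$. Equations~(\ref{master}) and (\ref{W}) then yield $\|F\|^2+2\|G\|^2\le2f/(3L^2)$, and Eq.~(\ref{spin}) follows. We do not claim that its constant is optimal.

Stray fields act through the ordinary Hall coefficient $R_h$ of the host. Their effect can be found exactly for highly conducting clusters with good contacts ($F=0$), dispersed through a film thick enough to be treated as periodic along $z$ as well. Let $\tilde u_1$ and $\tilde u_2$ be the potentials for $\mathbf e=\hat{\mathbf x}$ and $\hat{\mathbf y}$. Their gradients vanish in $D$, and $\mathbf B=\mu_0\mathbf H$ outside $D$. The host contribution to $\sigma_H$ is therefore
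\begin{equation}
\sigma_h^2R_h\mu_0\int_\Omega\mathbf H\cdot(\nabla\tilde u_1\times\nabla\tilde u_2).
\end{equation}
The cross product is divergence free with mean $\hat{\mathbf z}$, and $\mathbf H$ is curl free. The integral thus equals the mean of $H_z$, which in a film is the applied field $H_a$ minus the mean magnetization $M$. For any cluster shape,
\begin{equation}\label{stray}
\rho_H^{\rm host}=R_0\mu_0(H_a-M),
\end{equation}
where $R_0=\sigma_h^2R_h/\det\hat\sigma$ is the measured high-field slope. This extends a known uniform-field relation\cite{Stroud} to the nonuniform field of the clusters.

We next show that the scaling exponent does not identify the origin of the AHE. Stack filled layers with different values of $\gamma/a$. Equation~(\ref{layer}) applies to each layer separately, so Eq.~(\ref{J0}) holds in each. By Eq.~(\ref{bracket}), it also holds for any arrangement of spheres in the dilute limit $t\to0$. Let the fraction of cluster volume with $\gamma/a<X$ be $(X/X_m)^\beta$, where $0<\beta<2$ and $X\le X_m$. Averaging $|J_0|^2$ gives
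\begin{equation}\label{power}
\sigma_H=\frac{f\rho_A\sigma_h^2}{L^2}\,
\frac{\beta\,(yX_m)^{-\beta}}{(1+y\rho_c)^{2-\beta}}
\int_0^{s_m}\frac{s^{\beta-1}ds}{(1+s)^2},
\end{equation}
with $s_m=yX_m/(1+y\rho_c)$. The integral differs from the Euler beta function $B(\beta,2-\beta)$ by less than $s_m^{\beta-2}/(2-\beta)$. Hence $\sigma_H\propto\sigma_h^{2-\beta}$ for $1/X_m\ll y\ll1/\rho_c$, a window that can be made as wide as desired.

For $\beta=0.4$ and $10/X_m\le y\le0.01/\rho_c$, Eq.~(\ref{power}) follows $\sigma_h^{1.6}$ to within 2.5\%. The measured $\sigma$ tracks $\sigma_h$, since their ratio lies between $1-f/(1-L)$ and $1+f/L$. For dilute spheres with $a=5$~nm and $\rho_c=30~\mu\Omega$-cm, contact resistances up to $2.5\times10^{-4}~\Omega$-cm$^2$ cover $10^{-2}\le\sigma_h\le10^2$~S/cm. Gating such a film would raise $\sigma_H$ steeply with no change in its magnetism. The imitation is limited in amplitude, however. An exponent below two makes $\rho_H$ grow as $\sigma$ falls, and this growth must stop at or below $\rho_{\max}$.

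We now compare these results with the films of Ref.~\onlinecite{Higgins}. Cobalt occupies 11.1~\AA$^3$ per atom and rutile 31.2~\AA$^3$ per formula unit, so complete precipitation of 2\% cobalt gives $f\simeq0.0071$. Reference~\onlinecite{Shinde} reports diameters near 10~nm at the substrate and estimates gaps near 20~nm. If we idealize the particles as hemispheres with this minimum gap, then $t=1/27$ and $\rho_{\max}=0.066\rho_A$. Allowing gaps down to 2.6~nm ($t=1/2$) raises the ceiling only to $0.24\rho_A$. For $t=1/27$, good contacts, $\rho_c\le65~\mu\Omega$-cm and the resistivity of sample~1 (2.54~m$\Omega$-cm), Eqs.~(\ref{ceiling}) and (\ref{floor}) give
\begin{equation}\label{window}
0.046\,\rho_A\le\rho_H\le0.066\,\rho_A .
\end{equation}

Cobalt films have intrinsic Hall conductivities from 402~S/cm at $8.2~\mu\Omega$-cm to 113~S/cm at $65.3~\mu\Omega$-cm.\cite{Sagasta} These correspond to $\rho_A\simeq0.03$--$0.5~\mu\Omega$-cm, and hence to $\rho_H\simeq1$--30~n$\Omega$-cm. The carrier density of sample~1 gives $|R_0|=19$~n$\Omega$-cm/T. Its Hall resistivity rises against the ordinary slope up to about 0.1~T, so the anomaly exceeds about 2~n$\Omega$-cm. Clusters can supply a signal of this size. The stray-field scale set by Eq.~(\ref{stray}), with $\mu_0M\simeq13$~mT, is only 0.24~n$\Omega$-cm. Good contacts would also explain why the AHE of sample~2 was reported to change little between 300 and 200~K, although its resistivity rises from 13.4 to 57.2~m$\Omega$-cm.

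The gain from using the separation of the clusters is large. For a uniaxial two-phase medium with perfect contacts, Eq.~(29) of Ref.~\onlinecite{KM1} gives $|\sigma_H|\le(\rho_A/\rho_c^2)(\sigma-\sigma_h)/(\rho_c^{-1}-\sigma_h)$. With $\sigma-\sigma_h\simeq3f\sigma_h$, this exceeds our ceiling by a factor of about $1/(3\sigma\rho_c)$. For $\rho_c=30~\mu\Omega$-cm the factor is about 30 for sample~1, 600 for sample~2 at 200~K, and $10^4$ for a film of 1~$\Omega$-cm.

Some cautions apply. The host must be uniform and locally ohmic on the scale of the clusters. The mobility of sample~1, below 0.1~cm$^2$/V\,s, implies a very short mean free path, but long-range hopping and filamentary conduction lie outside the model. The value of $\rho_A$ in a 10~nm particle may differ from that in a film. Our comparison uses only numbers quoted in the texts of the cited papers and is not a fit to their Hall curves. Finally, a signal above $\rho_{\max}$ excludes the AHE of the cobalt metal as its sole source. It establishes a magnetic host only if the interface and spin-injection terms, limited by Eqs.~(\ref{any}) and (\ref{spin}), and the stray-field term are also too small.

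In conclusion, the question left open in Ref.~\onlinecite{Higgins} has a quantitative answer within diffusive transport. Separated cobalt spheres with good contacts necessarily produce an AHE, and a spread of contact resistances can give it the exponent 1.6. The Hall resistivity that the metal passes on to the film cannot exceed the optimal value $9f\rho_A/(1-t+3f)^2$, at any host conductivity. The most informative test of an intrinsic AHE is therefore its magnitude in the most resistive films that still conduct diffusively.

\end{document}
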